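\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\def\bX{{\bf X}}
\def\bZ{{\bf Z}}
\def\bP{{\bf P}}
\def\bQ{{\bf Q}}
\def\bK{{\bf K}}
\def\bF{{\bf F}}
\def\bG{{\bf G}}
\def\bU{{\bf U}}
\def\bV{{\bf V}}
\def\bh{{\bf h}}
\def\bone{{\bf 1}}
\def\btau{{\boldsymbol{\tau}}}
\def\bGamma{{\boldsymbol{\Gamma}}}
\def\bPhi{{\boldsymbol{\Phi}}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\cH{{\mathcal{H}}}
\def\cD{{\mathcal{D}}}
\def\cL{{\mathcal{L}}}
\def\cM{{\mathcal{M}}}
\def\cG{{\mathcal{G}}}

\begin{document}
\title[ ]{A short proof of Baxter's parafermion relations for the $\tau_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter conjectured, and Au-Yang and Perk proved, two relations for the
iterated commutators of the Hamiltonian of the open $\tau_2(t)$ model with a
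boundary spin. We give a short, self-contained proof of both for arbitrary
inhomogeneous parameters. One relation follows because the transfer matrices
still commute when a boundary field is switched on. The other is then
obtained by summing a telescoping series.
\end{abstract}

\section{Introduction}

In 1989 Baxter \cite{Bax89} found an $N$-state spin chain whose energies have
the form $-\sum_k r_k\omega^{n_k}$, with $\omega={\rm e}^{2\pi{\rm i}/N}$, as
if it consisted of free particles. This chain is a limit of the $\tau_2$
model \cite{BS,BBP} with open boundaries, which has a spectrum of the same kind
\cite{Bax04}. Fendley \cite{Fen14} explained the spectrum of the chain by
constructing `free parafermions' from repeated commutators of the Hamiltonian
with the spin at one end. Baxter \cite{Bax14} then proposed an extension of
this construction to the full inhomogeneous model.

The transfer matrix $\btau_2(t)$ on $L$ sites and the Hamiltonian $\cH$ are
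defined in section 2. The former obeys the functional relation \cite{Bax04}
\be
\btau_2(t)\btau_2(\omega t)\cdots\btau_2(\omega^{N-1}t)=f(t^N)\bone,\qquad
f(t^N)=\sum_{\ell=0}^L s_\ell t^{N\ell},
\label{fun}\ee
with scalar $s_\ell$. Writing $\cD$ for the map
${\bf Y}\mapsto(\omega^{-1}-1)^{-1}[\cH,{\bf Y}]$, Baxter's operators are
\be\fl
\bGamma_j=\cD^j\bZ_1^{-1},\qquad
\bmu_j=\bGamma_j\btau_2(t)-\btau_2(t)\bGamma_j,\qquad
\bnu_j=\omega\bGamma_j\btau_2(t)-\btau_2(t)\bGamma_j.
\label{defs}\ee
His conjectures (B4.8) and (B4.3)\footnote{As in \cite{AP14}, a label
beginning with B refers to an equation of \cite{Bax14}.} are that, for all
$j\ge0$,
\be
t\bnu_{j+1}=\bmu_j
\label{B48}\ee
and
\be
s_0\bGamma_{NL+j}+s_1\bGamma_{N(L-1)+j}+\cdots+s_L\bGamma_j=0.
\label{B43}\ee

Au-Yang and Perk \cite{AP14} proved both by separate calculations, taking
(\ref{fun}) as known. For (\ref{B48}) they compared coefficients with the
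help of Yang--Baxter relations. For (\ref{B43}) they established a closed
formula for $\bGamma_j$ by induction and substituted it into an $N$-fold sum.
The exchange relation (B5.4) followed in \cite{AP16}.

Later work has used the edge-operator method of Fendley \cite{Fen19}. With it
Mann \etal \cite{MEWC} constructed the raising operators for a class of
Hamiltonians that includes Baxter's 1989 chain, and proved their exchange
relations. The terms of those Hamiltonians commute up to $1$ or
$\omega^{\pm1}$, whereas factors $\omega^{\pm2}$ also occur in the general
$\tau_2$ Hamiltonian. They cite a personal communication of Fendley that his
method extends to the $\tau_2$ model, but we know of no published account.
For free fermions, Fukai, Pozsgay and Vona \cite[Theorem~4.1]{FPV} expressed
the generating function of the iterated commutators through the transfer
matrix. Our equation (\ref{ratio}) is the $\tau_2$ analogue of their formula.

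In this paper we prove (\ref{B48}) and (\ref{B43}) for all $N\ge2$, all
$L\ge1$ and all parameters for which $\cH$ is defined. The main observation
is that $\btau_2(t)+\kappa t\bnu_0(t)$ is, for every $\kappa$, the transfer
matrix of the same chain with a field on its first spin. Relation (\ref{B48})
is one coefficient in the statement that these matrices commute, and
(\ref{B43}) is a corollary of (\ref{B48}). We prove the commutativity
directly in section 2, and (\ref{fun}) in the appendix, so that no result on
the $\tau_2$ model is assumed.

\section{Transfer matrix and Hamiltonian}

\subsection{Definitions}

Let $\bX_j$ and $\bZ_j$, for $1\le j\le L$, be the shift and clock matrices on
site $j$. They satisfy $\bZ_j\bX_j=\omega\bX_j\bZ_j$ and
$\bX_j^N=\bZ_j^N=\bone$, and commute on different sites. Let
$a_m,b_m,c_m,d_m$, for $0\le m\le2L-1$, be complex numbers. In the conventions
of \cite{AP14},
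\be\fl
\cL_j=\left[\begin{array}{cc}
bb'-\omega t\,dd'\bX_j & -\omega t\,\bZ_j(bc'-da'\bX_j)\\
\bZ_j^{-1}(cb'-\omega ad'\bX_j) & \omega aa'\bX_j-\omega t\,cc'
\end{array}\right],
\label{Lj}\ee
where unprimed parameters have index $2j-2$ and primed ones index $2j-1$. The
open transfer matrix $\btau_2(t)$ is the upper left entry of
$\cL_1\cdots\cL_L$. The Hamiltonian is defined by
\be
\btau_2(t)=A_0\big(\bone+\omega t\,\cH+{\rm O}(t^2)\big),\qquad
A_0=b_0b_1\cdots b_{2L-1}.
\label{H}\ee
Our only assumption on the parameters is that $A_0\ne0$.

\subsection{Recursion in half sites}

We use the generators of \cite{Fen14}, with the boundary spin included as the
first one:
\be
\bh_{2j-2}=\bZ_{j-1}\bZ_j^{-1},\qquad \bh_{2j-1}=\bX_j,\qquad\bZ_0\equiv\bone.
\ee
Then $\bh_0=\bGamma_0$ and $\bh_{m+1}\bh_m=\omega\bh_m\bh_{m+1}$, while
generators that are not neighbours commute. Put $(e_m,g_m)=(d_m,c_m)$ for
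even $m$ and $(e_m,g_m)=(c_m,d_m)$ for odd $m$, and let
\be\fl
\cM_m=\left[\begin{array}{cc}
b_m & e_m\\ -\omega t\,g_m\bh_m & -\omega a_m\bh_m\end{array}\right],\qquad
\cG_j=\left[\begin{array}{cc}
\bone & 0\\ 0 & -\omega t\,\bZ_{j-1}\end{array}\right].
\ee
Multiplying out, one finds $\cG_j\cL_j=\cM_{2j-2}\cM_{2j-1}\cG_{j+1}$. This is
the matrix form of the two-factor structure of the weights in \cite{BBP}. It
shows that $\btau_2(t)$ is also the upper left entry of
$\cM_0\cdots\cM_{2L-1}$.

Let $\bP_m(t)$ and $\bQ_m(t)$ be the two entries in the first column of
$\cM_m\cdots\cM_{2L-1}$. Thus $\btau_2=\bP_0$ and
\be\fl
\bP_m=b_m\bP_{m+1}+e_m\bQ_{m+1},\qquad
\bQ_m=-\omega\bh_m(g_mt\,\bP_{m+1}+a_m\bQ_{m+1}),
\label{rec}\ee
starting from $\bP_{2L}=\bone$ and $\bQ_{2L}=0$. The generator $\bh_{m+1}$ is
absent from $\bP_{m+1}$ and occurs exactly once in each term of $\bQ_{m+1}$.
All other generators in them commute with $\bh_m$, so that
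\be
\bP_{m+1}\bh_m=\bh_m\bP_{m+1},\qquad
\bQ_{m+1}\bh_m=\omega\bh_m\bQ_{m+1}.
\label{grade}\ee
By downward induction, (\ref{rec}) also gives $\deg\bP_m\le L-m/2$ and
$\deg\bQ_m\le L-(m-1)/2$. In particular,
\be
\deg\btau_2\le L,\qquad\deg\bP_1\le L-1.
\label{deg}\ee

\subsection{Commutation relations}

For operator-valued polynomials $\bF(t)$ and $\bG(t)$, define
\be
\langle\bF,\bG\rangle=\bF(x)\bG(y)-\bF(y)\bG(x).
\ee
This bracket is bilinear and satisfies
\be\fl
\langle t\bF,t\bG\rangle=xy\langle\bF,\bG\rangle,\qquad
\langle t\bF,\bF\rangle+\langle\bF,t\bF\rangle=(x+y)\langle\bF,\bF\rangle.
\label{rules}\ee
We claim that, for every $m$ and all values of the parameters, the four
expressions
\ba
\bK_1=\langle\bP,\bP\rangle,\qquad&
\bK_3=\langle\bP,\bQ\rangle+\langle\bQ,\bP\rangle,\nonumber\\
\bK_2=\langle\bQ,\bQ\rangle,\qquad&
\bK_4=\langle t\bP,\bQ\rangle+\omega\langle\bQ,t\bP\rangle
\label{K}\ea
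vanish for $(\bP,\bQ)=(\bP_m,\bQ_m)$.\footnote{These are known relations, being
the Yang--Baxter relations \cite{BS} among the entries of one column of the
monodromy matrix. Induction on the length was used to prove commutativity for
related chains by Alcaraz and Pimenta \cite{AlPi}.}

This is clear for $m=2L$. By (\ref{rec}) and (\ref{grade}), one step of the
recursion has the form
\be\fl
\bP'=\alpha\bP+\beta\bQ,\qquad\bQ'=\bh(\gamma t\bP+\delta\bQ),\qquad
\bP\bh=\bh\bP,\qquad\bQ\bh=\omega\bh\bQ,
\label{step}\ee
with scalars $\alpha,\beta,\gamma,\delta$. We move each $\bh$ to the left and
expand, using (\ref{rules}):
\ba
\fl\bK_1'=\alpha^2\bK_1+\beta^2\bK_2+\alpha\beta\bK_3,\\
\fl\bK_2'=\bh^2\langle\gamma t\bP+\omega\delta\bQ,\,\gamma t\bP+\delta\bQ\rangle
=\bh^2\big[\gamma^2xy\bK_1+\omega\delta^2\bK_2+\gamma\delta\bK_4\big],\\
\fl\bK_3'=\bh\langle\alpha\bP+\omega\beta\bQ,\,\gamma t\bP+\delta\bQ\rangle
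+\bh\langle\gamma t\bP+\delta\bQ,\,\alpha\bP+\beta\bQ\rangle\nonumber\\
\fl\phantom{\bK_3'}=\bh\big[\alpha\gamma(x+y)\bK_1+(1+\omega)\beta\delta\bK_2
+\alpha\delta\bK_3+\beta\gamma\bK_4\big],\\
\fl\bK_4'=\bh\langle\alpha t\bP+\omega\beta t\bQ,\,\gamma t\bP+\delta\bQ\rangle
+\omega\bh\langle\gamma t\bP+\delta\bQ,\,\alpha t\bP+\beta t\bQ\rangle\nonumber\\
\fl\phantom{\bK_4'}=\bh\big[(1+\omega)\alpha\gamma xy\bK_1
+\omega\beta\delta(x+y)\bK_2+\omega\beta\gamma xy\bK_3+\alpha\delta\bK_4\big].
\ea
The claim follows by induction. At $m=0$, the equation $\bK_1=0$ says that
$[\btau_2(x),\btau_2(y)]=0$. Hence $\cH$ commutes with $\btau_2(t)$.

\section{Proof of (B4.8)}

Since $\btau_2=b_0\bP_1+d_0\bQ_1$ and $\bGamma_0=\bh_0$, equation (\ref{grade})
gives
\be
\bnu_0(t)=(\omega-1)b_0\bGamma_0\bP_1(t).
\label{nu0}\ee
The parameters $a_0$ and $c_0$ do not occur in $\btau_2$, so we may choose them
freely. We take $a_0=0$ and $c_0=(\omega^{-1}-1)b_0$. Comparing (\ref{rec})
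with (\ref{nu0}), we then have
\be
\bP_0=\btau_2,\qquad\bQ_0=t\bnu_0.
\label{pair}\ee
For this pair, $\bK_3=0$ reads
\be
y\,[\btau_2(x),\bnu_0(y)]=x\,[\btau_2(y),\bnu_0(x)].
\label{key}\ee
We take the coefficient of $x^1$, using (\ref{H}) and
$\bnu_0(0)=(\omega-1)A_0\bGamma_0$, and rename $y$ as $t$. The result is
\be
\omega t\,[\cH,\bnu_0]=(1-\omega)\bmu_0,\qquad\mbox{that is,}\qquad
t\,\cD\bnu_0=\bmu_0.
\label{first}\ee
As $\cH$ commutes with $\btau_2(t)$, we have $\cD\bmu_j=\bmu_{j+1}$ and
$\cD\bnu_j=\bnu_{j+1}$. Applying $\cD^j$ to (\ref{first}) therefore proves
(\ref{B48}) for all $j\ge0$.

\section{Proof of (B4.3)}

By (\ref{defs}) and (\ref{B48}),
\be
(\omega-1)\bGamma_j\btau_2(t)=\bnu_j-\bmu_j=\bnu_j-t\bnu_{j+1}.
\ee
Multiply by $t^j$ and sum over $j\ge0$, as formal power series. The right-hand
side telescopes, leaving
\be
(\omega-1)\bPhi(t)\btau_2(t)=\bnu_0(t),\qquad
\bPhi(t)\equiv\sum_{j=0}^\infty\bGamma_jt^j.
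\label{ratio}\ee
Multiplying on the right by the other $N-1$ factors in (\ref{fun}), we obtain
\be
(\omega-1)f(t^N)\bPhi(t)=\bnu_0(t)\btau_2(\omega t)\cdots\btau_2(\omega^{N-1}t).
\label{poly}\ee
By (\ref{deg}) and (\ref{nu0}), the right-hand side is a polynomial of degree
at most $L-1+(N-1)L=NL-1$. The coefficient of $t^{NL+j}$ in $f(t^N)\bPhi(t)$
thus vanishes for every $j\ge0$, which is (\ref{B43}).

\section{Explicit forms and the exchange relation}

The proof of the two conjectures is now complete. In this section we show that
the explicit formulae for $\bGamma_j$ in \cite{AP14}, the raising operators
and the exchange relation of \cite{AP16} can be read off from (\ref{ratio}).

\subsection{The operators $\bGamma_j$ and $\widehat\bGamma_i$}

Equations (\ref{defs}) and (\ref{B48}) also give
$(\omega-1)\btau_2(t)\bGamma_j=\bnu_j-\omega t\bnu_{j+1}$. Summing with weights
$(\omega t)^j$, we find $(\omega-1)\btau_2(t)\bPhi(\omega t)=\bnu_0(t)$. This
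equation and (\ref{ratio}) may be written
\be\fl
\bPhi(t)=\bGamma_0+\frac{\bmu_0(t)\,\btau_2(t)^{-1}}{\omega-1},\qquad
\bPhi(\omega t)=\bGamma_0+\frac{\omega\,\btau_2(t)^{-1}\bmu_0(t)}{\omega-1}.
\ee
Their Taylor coefficients are the two closed forms of $\bGamma_j$ in section
4.1 of \cite{AP14}.

Next write $f(t^N)=s_0\prod_{k=1}^L(1-r_k^Nt^N)$. Suppose that the $NL$ numbers
$\lambda_i=r_k\omega^p$, with $i=(p,k)$, are distinct, as Baxter's definition
(B4.17) of the raising operators $\widehat\bGamma_i$ requires. That definition
is equivalent to $\bGamma_j=\sum_i\lambda_i^j\widehat\bGamma_i$ for $j<NL$, and
(\ref{B43}) extends this to all $j$. Hence
$\bPhi(t)=\sum_i\widehat\bGamma_i/(1-\lambda_it)$, and (\ref{poly}) gives
\be
\widehat\bGamma_i=\left.
\frac{\bnu_0(t)\btau_2(\omega t)\cdots\btau_2(\omega^{N-1}t)}
{(\omega-1)Ns_0\prod_{\ell\ne k}(1-r_\ell^N/r_k^N)}\right|_{t=1/\lambda_i}.
\ee
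Inverting the Vandermonde matrix $\lambda_i^j$ in (\ref{B48}), we recover the
raising property
\be
(1-\lambda_it)\,\btau_2(t)\widehat\bGamma_i
=(1-\omega\lambda_it)\,\widehat\bGamma_i\btau_2(t).
\label{raise}\ee

\subsection{Proof of (B5.4)}

By (\ref{ratio}) and (\ref{raise}), we have
$\bnu_0(x)\bnu_0(y)=(\omega-1)^2{\bf S}(x,y)\btau_2(x)\btau_2(y)$, where
\be
{\bf S}(x,y)=\sum_{i,j}
\frac{(1-\omega\lambda_jx)\,\widehat\bGamma_i\widehat\bGamma_j}
{(1-\lambda_ix)(1-\lambda_jx)(1-\lambda_jy)}.
\ee
The equations $\bK_1=\bK_2=0$ for the pair (\ref{pair}) show that
${\bf S}(x,y)={\bf S}(y,x)$. Its poles in $y$ are simple, so those in $x$ are
too, which forces $\widehat\bGamma_i^2=0$. For $i\ne j$, the coefficient of
$(1-\lambda_ix)^{-1}(1-\lambda_jy)^{-1}$ in the partial fraction expansion of
${\bf S}$ is
$\widehat\bGamma_i\widehat\bGamma_j(\lambda_i-\omega\lambda_j)/(\lambda_i-\lambda_j)$,
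and this must be symmetric in $i$ and $j$. Therefore, for all $i$ and $j$,
\be
(\lambda_i-\omega\lambda_j)\widehat\bGamma_i\widehat\bGamma_j
+(\lambda_j-\omega\lambda_i)\widehat\bGamma_j\widehat\bGamma_i=0,
\ee
which is (B5.4). The argument is the familiar derivation of current relations
from the Gauss decomposition of a monodromy matrix \cite{DF}. Unlike the proof
in \cite{AP16}, it uses no eigenvectors.

\section{Summary}

In section 2 we built the transfer matrix half a site at a time and checked
that each step preserves the vanishing of the four brackets (\ref{K}). In
section 3 we used the two parameters on which $\btau_2(t)$ does not depend to
make $t\bnu_0(t)$ its partner in the recursion. The matrices
$\btau_2(t)+\kappa t\bnu_0(t)$ then form a commuting family with Hamiltonian
$\cH+\kappa(1-\omega^{-1})\bZ_1^{-1}$, and the term of first order in $\kappa$
gives (B4.8). In section 4 we summed (B4.8) to the generating function
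(\ref{ratio}) and obtained (B4.3) by counting degrees. Closed formulae for the
$\bGamma_j$ are a by-product of this proof, as shown in section 5.

\appendix
\section{The functional relation}

Relation (\ref{fun}) was obtained in \cite{Bax04} from the fusion relations. For
odd $N$ it has recently been extended to a class of two-dimensional models by
Inoue \etal \cite{IKTY}. The following derivation from (\ref{K}) is a version of
Tarasov's averaging \cite{Tar}. We use the root-of-unity binomial theorem
\cite{Potter}: if $\bU\bV=\omega^{\pm1}\bV\bU$, then
$(\bU+\bV)^N=\bU^N+\bV^N$, because the intermediate Gaussian binomial
coefficients vanish.

Let $\sigma$ act on vector-valued polynomials by $(\sigma v)(t)=v(\omega t)$.
For any operator-valued polynomial $\bF$ we then have
\be
(\bF\sigma)^N=\overline\bF\equiv\bF(t)\bF(\omega t)\cdots\bF(\omega^{N-1}t).
\ee
Take $\bP=\bP_{m+1}$, $\bQ=\bQ_{m+1}$ and $\bh=\bh_m$. The equation
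$\bK_4-y\bK_3=0$ reads
\be\fl
(x-y)\bP(x)\bQ(y)+(\omega-1)y\,\bQ(x)\bP(y)+(y-\omega x)\bQ(y)\bP(x)=0.
\ee
At $x=t$ and $y=\omega t$ it becomes
$\bP(t)\bQ(\omega t)=\omega\bQ(t)\bP(\omega t)$. Thus $\bU=\bP\sigma$ and
$\bV=\bQ\sigma$ obey $\bU\bV=\omega\bV\bU$. From (\ref{grade}) and
$\sigma t=\omega t\sigma$ we also find
\be
(\bh\bV)(t\bh\bU)=\omega^2t\bh^2\bV\bU=\omega\,(t\bh\bU)(\bh\bV).
\ee
So the binomial theorem applies to both
\be
\bP_m\sigma=b_m\bU+e_m\bV,\qquad
\bQ_m\sigma=-\omega(g_m\,t\bh\bU+a_m\bh\bV).
\ee
As $\bh^N=\bone$ and $\omega^{N(N-1)/2}=(-1)^{N-1}$, we have
$(t\bh\bU)^N=(-1)^{N-1}t^N\overline\bP$ and
$(\bh\bV)^N=(-1)^{N-1}\overline\bQ$. Consequently,
\be\fl
\overline\bP_m=b_m^N\overline\bP_{m+1}+e_m^N\overline\bQ_{m+1},\qquad
\overline\bQ_m=-g_m^Nt^N\overline\bP_{m+1}-a_m^N\overline\bQ_{m+1}.
\ee
Since $\overline\bP_{2L}=\bone$ and $\overline\bQ_{2L}=0$, all these operators
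are scalar polynomials in $t^N$. In particular $\overline\bP_0=f(t^N)\bone$,
where $\deg f\le L$ by (\ref{deg}). This proves (\ref{fun}).

\end{document}
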